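# Spectral Correlations at the Mobility Edge: a Linear Number Variance and No Power-Law Tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long-range level correlations in the Anderson model with box disorder and periodic boundary conditions, without perturbation theory. At every disorder strength, we prove that the number variance, averaged over scales, is at least of the order of the number of Thouless blocks in the sample. In a diffusive metal this is the Al'tshuler–Shklovskii law as an inequality. At the transition we assume that the moments of the displacement grow no faster than $t^{p/d}$. Smooth level counts then have a variance which is extensive, up to errors smaller than any power of the number of levels. If the critical two-point function $R(s)$ exists, it follows that in $\Sigma^2=An+Bn^\gamma$ one has $A>0$ and $B=0$. The function $R(s)$ has no tail $-c/s^{2-\gamma}$, whatever the exponent. Unless the statistics is Poissonian, it changes sign at arbitrarily large separations.

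## I. Introduction

The energy levels of a disordered metal follow random matrix theory up to the Thouless energy $E_c$. Beyond it, diffusion makes the number variance grow as $(\omega/E_c)^{d/2}$ [1]. At the metal–insulator transition, the variance of a number of levels with mean $n\gg1$ has been predicted to contain a linear term [2,3] and an anomalous term [4]:

$$\Sigma^2=An+Bn^\gamma,\qquad \gamma=1-\frac1{\nu d},\tag{1}$$

where $\nu$ is the exponent of the localization length. Braun and Montambaux [5] computed the critical two-point function numerically. They fitted its tail by $-0.041/s^{1.17}$, in support of $B\neq0$, and concluded that $A$ may vanish.

Later work related $A$ to multifractality, through an approximate decoupling [6] and through a conjecture with good numerical support [7,8]. The exponent of the tail was questioned, and its value was left open [9,10]. Rigorous Al'tshuler–Shklovskii formulas were obtained for wide band matrices in the diffusive regime [11]. That expansion does not reach a transition, where no small parameter is available.

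This paper decides whether each of the two terms in Eq. (1) is present, using only the law of anomalous diffusion from which they were first predicted.

We take the Anderson Hamiltonian $H$ with unit hopping, on $\mathbb Z^d$ or on a torus of $N=L^d$ sites. The potentials $V_x$ are independent and uniform in $[-W/2,W/2]$, so the spectrum lies in $[-\Lambda,\Lambda]$ with $\Lambda=2d+W/2$. We fix an energy with $|E|<\Lambda$ and $|E|\ne W/2$. We put $z=E+i\eta$ with $0<\eta\le1$, and $G=(H-z)^{-1}$. Brackets denote the disorder average and $\sigma(F)^2=\langle|F-\langle F\rangle|^2\rangle$. Positive constants $c,C$ do not depend on $L$ or $\eta$.

Four quantities will be used.

- The number variance $\Sigma^2(\omega)$ is the variance of the number of levels between $E$ and $E+\omega$.

- For a Schwartz function $h$, the smooth level count is $X(h)=\sum_i h((E_i-E)/\eta)$.

- The diffusion propagator at time $1/\eta$ is $P_\eta(x)=\eta\langle|G_{0x}|^2\rangle$. Its total weight is $\sum_xP_\eta(x)=\langle\operatorname{Im}G_{00}\rangle=\pi\rho_\eta$. We call $\Omega_\eta$ the smallest number of sites which carry half of this weight. Thus $N/\Omega_\eta$ counts the Thouless blocks.

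- The critical two-point function $R(s)$ is defined in Sec. III. Its form factor is $\tilde K(t)=(2\pi)^{-1}\int R(s)e^{ist}ds$.

We need two published estimates. The first is the extension by Graf and Vaghi [12] of the Wegner and Minami bounds. For every finite set of sites $S$,

$$\big\langle\det(\operatorname{Im}G)|_S\big\rangle\le(\pi/W)^{|S|},\tag{2}$$

and it suffices to average over the potentials in $S$. The second is due to Hislop and Müller [13]: the density of states on $\mathbb Z^d$ is essentially bounded below by a positive constant on each compact part of $(-\Lambda,\Lambda)$. Hence, on $\mathbb Z^d$, $\rho_\eta\ge2\rho_0>0$ for all $\eta\le1$.

Section II gives a lower bound on the number variance which holds in every phase. Section III treats the two-point function at the transition, and Sec. IV the sum rule. Section V contains the conclusions.

## II. The number variance from the metal to the insulator

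In the picture of Refs. [1,2], each Thouless block contributes an amount of order one to the variance. We show that the fluctuations cannot be weaker than this.

**Theorem 1.** *On any torus with $L\ge3$ and $\rho_\eta\ge\rho_0$,*

$$\int_{-\infty}^{\infty}\frac{\eta\,\Sigma(\omega)}{\omega^2+\eta^2}\,d\omega\ \ge\ c\left(\frac{N}{\Omega_\eta+1/\eta}\right)^{1/2},\tag{3}$$

*where $c$ depends only on $d,W,E,\rho_0$.*

The left side is, up to a factor $\pi$, an average of $\Sigma$ at scale $\eta$. For diffusion in $d\ge2$ one has $\Omega_\eta\le C(D/\eta)^{d/2}$. At small $\eta$, Eq. (3) then gives $\Sigma^2\gtrsim(\eta/E_c)^{d/2}$ in this averaged sense, with $E_c=D/L^2$. For anomalous diffusion, $\Omega_\eta\le C/\eta$, it gives $\Sigma^2\gtrsim\eta N$. No assumption is made on the eigenfunctions, which may be multifractal.

The proof measures the dependence of $\ln\det(H-z)$ on pairs of potentials. This dependence is bounded above by the level fluctuations, and below by the diagram with two diffusion propagators.

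### A. Degree in the potential

Let $J=[-W/2+\epsilon,W/2-\epsilon]$, where the small constant $\epsilon$ is fixed below. For a function $F$ of the potentials, we display only the arguments $V_x,V_y$ and put

$$\square_{xy}F=F(u,v)-F(u',v)-F(u,v')+F(u',v').$$

We define a seminorm by

$$\mathcal N(F)^2=\sum_x\Big\langle\int_J|\partial_xF|^2dV_x\Big\rangle+\sum_{x\ne y}\Big\langle\int_{J^4}\frac{|\square_{xy}F|^2\,du\,du'\,dv\,dv'}{(u-u')^2(v-v')^2}\Big\rangle .$$

The next lemma is a variant of the familiar fact that, for a polynomial of low degree, the total influence of the variables is controlled by the variance.

**Lemma 1.** *Let $f$ be entire, with $|f(\lambda)|\le Me^{\tau|\operatorname{Im}\lambda|}$ for $|\lambda|\le2\Lambda$, where $\tau\ge1$. Then*

$$\mathcal N(\operatorname{Tr}f(H))\le C\tau\,\sigma(\operatorname{Tr}f(H))+CMe^{-\tau}\sqrt N .\tag{4}$$

*Proof.* Expand a function of one potential in orthonormal Legendre polynomials, $g=\sum g_kp_k$. Since $J$ stays away from the ends of the box, the Legendre equation gives $\int_J|g'|^2\le C\sum k^2|g_k|^2$. Interpolation between $L^2(J)$ and $H^1(J)$ [14], applied to $g-g_0$, gives

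$$\int_{J^2}\frac{|g(u)-g(u')|^2}{(u-u')^2}\,du\,du'\le C\sum_kk|g_k|^2 .$$

These are inequalities between positive quadratic forms, so they can be applied in one variable after another. For $F=\sum_{\mathbf k}F_{\mathbf k}\prod_xp_{k_x}(V_x)$ they yield

$$\mathcal N(F)^2\le C\sum_{\mathbf k}\Big(\sum_xk_x^2+\sum_{x\ne y}k_xk_y\Big)|F_{\mathbf k}|^2=C\sum_{\mathbf k}\Big(\sum_xk_x\Big)^2|F_{\mathbf k}|^2 .$$

If $f$ is a polynomial of degree $m$, then $F=\operatorname{Tr}f(H)$ has total degree at most $m$ in the potentials. In that case $\mathcal N(F)\le Cm\,\sigma(F)$.

For general $f$, we have $\partial_x\operatorname{Tr}f(H)=f'(H)_{xx}$. The Poincaré inequality on the cube therefore gives

$$\sigma(\operatorname{Tr}f(H))\le C\sqrt N\sup_{[-\Lambda,\Lambda]}|f'|.\tag{5}$$

Expand $f=\sum a_kT_k(\lambda/\Lambda)$ in Chebyshev polynomials. Cauchy's estimate on the Bernstein ellipse of parameter $e$ gives $|a_k|\le2Me^{2\Lambda\tau-k}$. By Eq. (5) and $|T_k'|\le k^2$, the $k$th term contributes at most $C|a_k|k^2\sqrt N$ to $\sigma$, and at most $C|a_k|k^3\sqrt N$ to $\mathcal N$. Cutting the series at $m=\lceil(2\Lambda+2)\tau\rceil$ proves Eq. (4). ∎

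### B. Two diffusion propagators

**Lemma 2.** *Under the assumptions of Theorem 1, and for $\epsilon$ small enough, $F=\operatorname{Tr}\ln(H-z)$ satisfies*

$$\mathcal N(F)^2\ge\frac{cN}{\eta^2(\Omega_\eta+1/\eta)} .\tag{6}$$

*Proof.* Fix all the potentials except $V_x=u$ and $V_y=v$. As $H$ is real and symmetric, the Schur complement formula shows that $\det(H-z)$ is proportional to

$$\mathcal D(u,v)=(u-\alpha)(v-\beta)-\kappa^2,$$

and that $g(u,v):=G_{xy}=\kappa/\mathcal D(u,v)$. Here $\alpha,\beta,\kappa$ do not depend on $u,v$. Direct calculation gives

$$\partial_u\partial_vF=-g^2,\qquad e^{-\square_{xy}F}-1=(u-u')(v-v')\,g(u,v)\,g(u',v').\tag{7}$$

Put $\mu=\int_{J^2}|g|^2$. Cut the square $J^2$ into $m=\lceil\mu\rceil$ strips $J\times J_i$, on each of which $|g|^2$ has integral $\mu/m\le1$.

When $(u,v)$ and $(u',v')$ lie in the same strip, the first identity gives $|\square_{xy}F|\le1$. Since $|e^{-w}-1|^2\le3|w|^2$ for $|w|\le1$, the second identity then gives

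$$\frac{|\square_{xy}F|^2}{(u-u')^2(v-v')^2}\ge\frac13|g(u,v)|^2|g(u',v')|^2 .$$

Integrating over these pairs only, we find that the integral over $J^4$ is at least

$$\frac{\mu^2}{3m}\ge\frac13\Psi(\mu),\qquad\Psi(\mu)=\frac{\mu^2}{1+\mu}.$$

The function $\Psi$ is convex, so Jensen's inequality applies however broad the distribution of $\mu$ is. For the terms with one site we use $\partial_xF=G_{xx}$ and $\Psi(\mu)\le\mu$. Translation invariance then gives

$$\mathcal N(F)^2\ge cN\sum_y\Psi(Q_y),\qquad Q_y=\big\langle1_J(V_0)1_J(V_y)|G_{0y}|^2\big\rangle .\tag{8}$$

It remains to show that the restriction to $J$ removes little weight. Let $e_x$ be the site basis. We have

$$(V_0-z)Ge_0=e_0-\sum_{y\sim0}Ge_y,\qquad \eta\|Ge_x\|^2=\operatorname{Im}G_{xx},$$

and therefore

$$|V_0-z|^2\operatorname{Im}G_{00}\le(2d+1)\Big(\eta+\sum_{y\sim0}\operatorname{Im}G_{yy}\Big).$$

By Eq. (2), the average of the right side at fixed $V_0$ is bounded. Because $|E|\ne W/2$, we have $|V_0-z|\ge c$ for $V_0\notin J$ once $\epsilon$ is small. Hence $\langle1_{V_0\notin J}\operatorname{Im}G_{00}\rangle\le C\epsilon$. The same bound applies at the other end of the propagator, by symmetry and translation invariance, so

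$$\sum_y\big(P_\eta(y)-\eta Q_y\big)\le2C\epsilon .$$

Choose $\epsilon$ so that this is at most $\pi\rho_0/4$. On the $\Omega_\eta$ sites which carry half of $P_\eta$, the $Q_y$ then add up to at least $\pi\rho_0/4\eta$. Convexity gives

$$\sum_y\Psi(Q_y)\ge\Omega_\eta\Psi\Big(\frac{\pi\rho_0}{4\eta\Omega_\eta}\Big),$$

which proves Eq. (6). ∎

### C. Sum over time scales

Take a smooth $\theta\ge0$ supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\theta(2^jt)=1$ for $t>0$. Put

$$\phi(w)=\int\theta(t)e^{-itw}\frac{dt}t,\qquad y_j=2^j\eta,\qquad f_j(\lambda)=\phi\Big(\frac{\lambda-z}{y_j}\Big).$$

Integration by parts shows that $\phi$ and all its derivatives decay faster than any power in the closed lower half plane. Inserting the partition of unity in $(\lambda-z)^{-1}=i\int_0^\infty e^{-it(\lambda-z)}dt$ gives

$$\ln(\lambda-z)=\text{const}+f_*(\lambda)-\sum_{y_j\le1}f_j(\lambda).$$

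The remainder $f_*$ contains only times $t\le2$, so $f_*(0)=0$ can be imposed and $|f_*'(\lambda)|\le2e^{2|\operatorname{Im}\lambda|}$. By Eqs. (4) and (5), it contributes at most $C\sqrt N$ to $\mathcal N$. Lemma 1 applies to $f_j$ with $\tau=2/y_j$ and $M\le C$. Together with Lemma 2, this yields

$$\frac c\eta\left(\frac N{\Omega_\eta+1/\eta}\right)^{1/2}\le\sum_{y_j\le1}\frac{\sigma(\operatorname{Tr}f_j(H))}{y_j}+C\sqrt N .\tag{9}$$

For any Schwartz function $f$, integration by parts against the level counting function gives

$$\sigma(\operatorname{Tr}f(H))\le\int|f'(E+\omega)|\,\Sigma(\omega)\,d\omega .\tag{10}$$

The decay of $\phi'$ implies

$$\sum_j\frac{|f_j'(\lambda)|}{y_j}\le C\sum_j\frac{y_j}{(y_j+|\lambda-z|)^3}\le\frac C{|\lambda-z|^2}.$$

The sum in Eq. (9) is thus at most $C\int\Sigma(\omega)\,d\omega/(\omega^2+\eta^2)$. The term $C\sqrt N$ obeys the same bound. To see this, apply Eq. (10) to a fixed $f$ equal to $\lambda$ on $[-\Lambda,\Lambda]$, for which $\sigma(\operatorname{Tr}f(H))=W\sqrt{N/12}$. This proves Theorem 1. ∎

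## III. The two-point correlation function at the transition

In the scaling theory [15], a particle at the mobility edge travels a distance of order $t^{1/d}$ in time $t$. All the moments of the displacement scale with this length, in spite of multifractality [16], and the law has been observed numerically [17]. We assume only the upper bound. On the infinite lattice, for every $p>0$,

$$\sum_x|x|^pP_\eta(x)\le C_p\,\ell^{\,p},\qquad\ell=\eta^{-1/d},\qquad0<\eta\le1 .\tag{11}$$

Kravtsov, Lerner, Al'tshuler and Aronov [4] derived the tail of $R(s)$ from corrections to this law. Kravtsov [9] later pointed out that finite-size corrections of order $(\ell/L)^\zeta$ could produce a tail with a new exponent. The next theorem excludes all such corrections to the variance. We write $|h|_*$ for a Schwartz norm of sufficiently high order, which may depend on $q$.

**Theorem 2.** *Assume Eq. (11).*

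*(i) There are numbers $0\le\chi_\eta(h)\le C|h|_*^2$, independent of $L$, such that for every $q$ and all $\eta N\ge1$,*

$$\big|\sigma(X(h))^2-\eta N\,\chi_\eta(h)\big|\le C_q|h|_*^2\,(\eta N)^{-q}.\tag{12}$$

*(ii) For $C/N\le\omega\le c$,*

$$\frac1{2\omega}\int_{-\omega}^{\omega}\Sigma^2(\omega')\,d\omega'\ge c\,\omega N .\tag{13}$$

Let $\Delta=1/\rho N$ be the mean level spacing, where $\rho>0$ is the density of states at $E$. We say that the critical two-point function exists if $R(s)$ is $\delta(s)$ plus a real, even, integrable function, and if for all Schwartz $h$

$$\lim_{L\to\infty}\sigma\Big(\sum_ih\big((E_i-E)/\Delta\big)\Big)^2=\iint h(s)\overline{h(s')}\,R(s-s')\,ds\,ds'.$$

This expresses the size independence found in Ref. [5]. The corresponding number variance and linear coefficient are

$$\Sigma_c^2(n)=\int(n-|s|)_+R(s)\,ds,\qquad A=\int R(s)\,ds=2\pi\tilde K(0).$$

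**Theorem 3.** *Assume Eq. (11) and the existence of $R$. Then $A>0$. For every Schwartz function $w$ and every $q$,*

$$\int R(u)\,w(u/s)\,du=A\,w(0)+O(s^{-q})\qquad(s\to\infty).\tag{14}$$

*In particular:*

*(a) If $\Sigma_c^2(n)=An+Bn^\gamma+o(n^\gamma)$ with $0<\gamma<1$, then $B=0$.*

*(b) If $\tilde K(t)=\tilde K(0)+b|t|^a+o(|t|^a)$ with $a>0$, then $b=0$.*

*(c) Either $R(s)=\delta(s)$, or $R$ takes both signs beyond every finite $s$.*

We prove Theorem 2(i), Eq. (14) and (a)–(c) in this section. The two positivity statements are proved in Sec. IV.

### A. Insensitivity to the boundary

Equation (11) says where the particle is at time $1/\eta$. It does not directly exclude fast excursions to a distant boundary. We control these by using Eq. (11) at all shorter times, as in Kolmogorov's chaining argument.

For a set of sites $S$, let $S^r$ be its neighborhood of radius $r$ in the maximum norm, and put

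$$X_S=\sum_{x\in S}h\Big(\frac{H-E}{\eta}\Big)_{xx}.$$

Let $H$ be the Hamiltonian on $\mathbb Z^d$. Let $H'$ be an Anderson Hamiltonian on a torus or on a subset of $\mathbb Z^d$, extended by zero to the whole lattice. Primed quantities refer to $H'$.

**Lemma 3.** *Assume Eq. (11). Let $S$ have diameter at most $4\ell$, and suppose $H'e_x=He_x$ for all $x\in S^r$, where $r\ge\ell$. Then, for every $q$,*

$$\langle|X_S-X_S'|^2\rangle^{1/2}\le C_q|h|_*(\ell/r)^q .\tag{15}$$

*Moreover, $\langle|X_S|^3\rangle\le C|h|_*^3$ in any of these geometries whenever $|S|\le C\ell^d$.*

*Proof.* Write $\|M\|_2=\langle\operatorname{Tr}M^\dagger M\rangle^{1/2}$. For a finite set $S_1$ and a set $S_2\supset S_1^a$, Eq. (11) and Markov's inequality give

$$\big\|(1-1_{S_2})\,G(E+iy)\,1_{S_1}\big\|_2^2\le C_p\frac{|S_1|}y\Big(\frac{y^{-1/d}}a\Big)^p,\qquad y\le1 .\tag{16}$$

*Step 1: the resolvent.* Let $y_k=2^k\eta$ for $0\le k\le k_*$, where $1/2<y_{k_*}\le1$. Put

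$$G_k=G(E+iy_k),\qquad Z_k=G_k-G_k',\qquad M_k=1-iy_kG_k.$$

The resolvent identity gives $G_k=G_{k+1}M_k$. Since $Z_k=G_k'(H'-H)G_k$, we obtain

$$Z_k=M_k'Z_{k+1}M_k,\qquad\|M_k\|,\|M_k'\|\le2,\qquad\|Z_{k+1}\|\le1/y_k .$$

Define $S_0=S^{r/2}$ and $S_{k+1}=(S_k)^{a_k}$, where $a_k$ is proportional to $r\,2^{-k/2d}$ and $\sum_{k\ge0}a_k=r/4$. All these sets lie in $S^{3r/4}$ and have at most $Cr^d$ sites. Insert $1_{S_{k+1}}+(1-1_{S_{k+1}})$ to the right of $Z_{k+1}$ and use Eq. (16):

$$\|Z_k1_{S_k}\|_2\le4\|Z_{k+1}1_{S_{k+1}}\|_2+Cr^{d/2}y_k^{-1/2}\big(2^{-k/2d}\ell/r\big)^{p/2}.$$

To end the recursion, note that $H^me_x=H'^me_x$ for $x\in S^{3r/4}$ and $m\le r/4$. On $[-\Lambda,\Lambda]$, the function $(\lambda-E-iy_{k_*})^{-1}$ is within $Ce^{-cr}$ of a polynomial of degree at most $r/4$. Hence $\|Z_{k_*}1_{S_{k_*}}\|_2\le Cr^{d/2}e^{-cr}$. Iterating, and using $4^{k_*}\le\eta^{-2}$ and $\eta^{-1}\le r^d$, we get

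$$\eta\|Z_01_{S_0}\|_2\le Cr^{3d/2}e^{-cr}+C\Big(\frac\ell r\Big)^{(p-d)/2}\sum_k2^{k(3/2-p/4d)}\le C_p\Big(\frac\ell r\Big)^{(p-d)/2}\tag{17}$$

for every $p>6d$.

*Step 2: other functions of $H$.* The operator $U=1+2i\eta G$ is unitary, and

$$U^k-U'^k=(U^{k-1}-U'^{k-1})U+U'^{k-1}(U-U').$$

Apply this identity $k$ times along the sets $S^{ir/2k}$, $i=0,\dots,k$. At each step, Eq. (16) bounds the part of $U$ which leaves the next set, and Eq. (17) bounds the term in $U-U'$. The result is

$$\|(U^k-U'^k)1_S\|_2\le C|k|^{1+p/2}(\ell/r)^{(p-d)/2}.$$

This also holds for $k<0$, since $U^{-1}$ is the complex conjugate of $U$.

In the variable $\xi=(\lambda-E)/\eta$, the operator $U$ corresponds to $(\xi+i)/(\xi-i)$. The function $\varphi(\xi)=(\xi+i)h(\xi)$ is smooth on the unit circle described by this ratio, so its Fourier coefficients decay faster than any power. Summing over $k$, and denoting the resulting operators by $\varphi$ and $\varphi'$, we find

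$$\|(\varphi-\varphi')1_S\|_2\le C|h|_*(\ell/r)^{(p-d)/2}.\tag{18}$$

*Step 3: traces.* We have $X_S=\operatorname{Tr}[(\eta G1_S)^\dagger\varphi1_S]$. Put $Y=\eta\sum_{x\in S}\operatorname{Im}G_{xx}$. Then

$$\|\eta G1_S\|_2^2=\langle Y\rangle,\qquad\|\varphi1_S\|_2^2\le C|h|_*^2\langle Y\rangle,\qquad|X_S|\le C|h|_*Y.$$

The matrix $\eta(\operatorname{Im}G)|_S$ has trace $Y$ and eigenvalues in $[0,1]$. Expanding in principal minors and using Eq. (2), we get

$$\langle2^Y\rangle\le\big\langle\det\big(1+\eta(\operatorname{Im}G)|_S\big)\big\rangle\le(1+\pi\eta/W)^{|S|}\le C .$$

The same holds for $H'$. This proves the bound on the third moment.

Equations (17) and (18), with the Cauchy–Schwarz inequality, now give

$$\langle|X_S-X_S'|\rangle\le C|h|_*(\ell/r)^{(p-d)/2}.$$

Finally, $\langle|F|^2\rangle\le\langle|F|\rangle^{1/2}\langle|F|^3\rangle^{1/2}$ for any random variable $F$. Taking $p$ large proves Eq. (15). ∎

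### B. Extensivity of the variance

We prove Theorem 2(i). Divide the lattice and the torus into blocks with sides between $\lceil\ell\rceil$ and $2\lceil\ell\rceil$. Use the same blocks and the same potentials inside a fundamental cube, and let $S$ be a central block. Suppose first that $L/\ell$ exceeds a large constant.

Consider another block $S'$ at a distance $a\gg\ell$ from $S$. By Lemma 3, each of $X_S$ and $X_{S'}$ is within $C|h|_*(\ell/a)^q$, in mean square norm, of a function of the potentials within distance $a/8+1$ of its block. On the torus this follows by applying the lemma twice, with the infinite lattice as an intermediate. The two approximating functions are independent. Using the moment bound for nearby blocks, we have in both geometries

$$|\operatorname{Cov}(X_S,X_{S'})|\le C_q|h|_*^2\,(1+a/\ell)^{-q}.\tag{19}$$

The same estimate holds for single sites. We may therefore define, on $\mathbb Z^d$,

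$$\chi_\eta(h)=\frac1\eta\sum_y\operatorname{Cov}(X_{\{0\}},X_{\{y\}})=\frac1{\eta|S|}\sum_{S'}\operatorname{Cov}(X_S,X_{S'}).$$

Since $\eta|S|\ge1$, Eq. (19) gives $|\chi_\eta(h)|\le C|h|_*^2$. On the torus, translation invariance gives

$$\sigma(X(h))^2=\frac N{|S|}\sum_{S'}\operatorname{Cov}(X_S,X_{S'}).$$

For $a\le L/8$, Lemma 3 shows that corresponding terms of the two sums differ by at most $C|h|_*^2(\ell/L)^q$. For $a>L/8$, both are bounded by Eq. (19). The sums thus differ by at most $C|h|_*^2(\ell/L)^{q-d}$. As $(L/\ell)^d=\eta N$ and $q$ is arbitrary, Eq. (12) follows.

When $L/\ell$ is bounded, Eq. (12) follows from the moment bound of Lemma 3 applied to the whole torus. Letting $L\to\infty$ shows that $\chi_\eta\ge0$ and that $\chi_\eta^{1/2}$ is a seminorm in $h$. ∎

### C. The tail and the form factor

Put $\eta=s\Delta$ and $\tilde h(x)=\overline{h(-x)}$. By the definition of $R$,

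$$\Gamma_h(s):=\lim_{L\to\infty}\frac{\sigma(X(h))^2}s=\int R(u)\,(h*\tilde h)(u/s)\,du .$$

Compare the tori of sides $L$ and $2L$ at the same $\eta$. They have the same $\chi_\eta(h)$, while $s$ is multiplied by $2^d$. Equation (12) gives, for large $s$,

$$|\Gamma_h(2^ds)-\Gamma_h(s)|\le C_q|h|_*^2s^{-q}.$$

By dominated convergence, $\Gamma_h(s)\to A\,(h*\tilde h)(0)$ as $s\to\infty$. Summing over successive doublings proves Eq. (14) for $w=h*\tilde h$. Polarization extends it to $w=h_1*h_2$, with an error at most $C_q|h_1|_*|h_2|_*s^{-q}$.

For general $w$, choose a smooth $\beta$ of compact support whose integer translates satisfy $\sum_m\beta_m^2=1$. Write the Fourier transform as $\hat w=\sum_m(\hat w\beta_m)\beta_m$. Each term corresponds to a convolution. The Schwartz norms of its first factor decay faster than any power of $m$, and those of the second grow polynomially. The errors are summable, and Eq. (14) follows.

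*Proof of (a).* Take a smooth nonzero $w\ge0$ with compact support in $(0,\infty)$. For $n>0$ the second derivative of $\Sigma_c^2(n)$ is $2R(n)$. Therefore

$$\int\Sigma_c^2(n)\,w''(n/s)\,dn=2s^2\int R(n)\,w(n/s)\,dn=O(s^{2-q}).$$

The assumed expansion makes the left side equal to

$$B\gamma(\gamma-1)\,s^{1+\gamma}\int x^{\gamma-2}w(x)\,dx+o(s^{1+\gamma}).$$

Hence $B=0$.

*Proof of (b).* The Fourier transform of Eq. (14) reads

$$\int g(t)\,\big[\tilde K(t/s)-\tilde K(0)\big]\,dt=O(s^{-q})$$

for every Schwartz $g$. A nonzero $g\ge0$ of compact support gives $b=0$.

*Proof of (c).* Suppose that $R$ has a fixed sign almost everywhere beyond some $u_0>0$. Take $w\ge0$ with compact support in $(0,\infty)$ and $w\ge1$ on $[1,2]$. Equation (14) gives $\int_s^{2s}|R|=O(s^{-q})$, so all the moments of $R$ converge absolutely.

Next take $w(x)=x^ke^{-x^2}$ with $k\ge1$. Multiplying Eq. (14) by $s^k$ and letting $s\to\infty$, we obtain

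$$\int u^kR(u)\,du=0\qquad(k\ge1).$$

If $R$ did not vanish beyond $u_0$, its tail would dominate this integral for large even $k$, which is impossible. Hence $u^2R(u)$ is an integrable function of compact support with all moments equal to zero. It vanishes by the Weierstrass theorem, and $R=\delta$. ∎

This also locates the step which fails in the prediction of the tail. Near the transition, the anomalous term in the variance is proportional to $(L/\xi)^{1/\nu}n^\gamma$, where $\xi$ now denotes the correlation length [4,5,9]. At fixed energy width and fixed $\xi$, this is proportional to $L^d$. A size-independent tail is obtained only by setting $\xi\propto L$ at the transition. That substitution makes the term non-extensive, in contradiction with Eq. (12).

## IV. The sum rule

The value $A=0$ would mean that the sum rule $\int R=0$ survives the thermodynamic limit. We now exclude this by combining Eq. (9) with Theorem 2(i).

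Let $L\to\infty$ at fixed $\eta$. The propagator and $\rho_\eta$ converge to their values on $\mathbb Z^d$. For large $L$ we thus have $\rho_\eta\ge\rho_0$, and Eq. (11) with $p=2$ gives $\Omega_\eta\le C/\eta$.

Put $\phi_j(x)=\phi(x-2^{-j}i)$, so that $f_j(\lambda)=\phi_j((\lambda-E)/y_j)$. The decay of $\phi$ gives $|\phi_j|_*\le C\min(1,2^j)$. Multiply Eq. (9) by $(\eta/N)^{1/2}$ and pass to the limit. Equation (5) and the rapid decay of $f_j'$ as $j\to-\infty$ justify doing so term by term. We obtain

$$c\le\sum_{y_j\le1}2^{-j/2}\,\chi_{y_j}(\phi_j)^{1/2}+C\sqrt\eta .$$

By Theorem 2(i), the $j$th term is at most $C2^{-|j|/2}$. There is therefore a fixed $j_0$ such that, for each small $\eta$, some term with $|j|\le j_0$ is bounded below by a positive constant.

With $h_j(x)=\phi_j(2^{-j}x)$ we have $\chi_\eta(h_j)=2^j\chi_{y_j}(\phi_j)$. Hence

$$\max_{|j|\le j_0}\chi_\eta(h_j)\ge c\qquad\text{for all small }\eta .\tag{20}$$

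The seminorms $\chi_\eta^{1/2}$ are bounded by $C|\cdot|_*$ uniformly in $\eta$. We may thus cut off the $h_j$ smoothly, keeping Eq. (20), so that they are supported in a fixed interval $[-a,a]$.

When $\eta N$ exceeds a large constant, Eqs. (12) and (20) give $\max_j\sigma(X(h_j))^2\ge c\eta N$. Equation (10) and the Cauchy–Schwarz inequality then yield

$$c\,\eta N\le C\int_{-a}^a\Sigma^2(\eta x)\,dx .$$

With $\omega=a\eta$, this is Theorem 2(ii).

If $R$ exists, set $\eta=s\Delta$ and let $L\to\infty$. Equations (12) and (20) give $\max_j\Gamma_{h_j}(s)\ge c-C/s$ for large $s$. In the limit $s\to\infty$ we find

$$A\,\max_{|j|\le j_0}\int|h_j|^2\ge c .$$

Thus $A>0$, and the proof of Theorem 3 is complete. ∎

## V. Conclusions

The counting of Thouless blocks gives a rigorous lower bound on the level fluctuations of the Anderson model at every disorder strength. At the transition, anomalous diffusion alone forces a linear term in the number variance and forbids the anomalous term. This reverses the picture suggested in Ref. [5], where $B\neq0$ and possibly $A=0$. The power law fitted there, for $s\lesssim25$ in samples of side at most 9, cannot be the asymptotic form of the critical $R(s)$ if Eq. (11) holds.

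Theorem 3(c) also restricts the choice of model ensembles. The ensemble of Moshe, Neuberger and Shapiro [18] and the semi-Poisson statistics [19] have $R(s)\le0$ for $s\ne0$. Neither can give the exact critical correlations on a torus. The long-range form we find is closer to the one Kravtsov and Yudson obtained perturbatively for a two-dimensional metal [20], where the correlations come from paths which wind around the sample.

Theorem 1 needs no hypothesis on transport. Theorem 2 rests on Eq. (11), which is the standard scaling law but has not been derived from the Hamiltonian. Theorem 3 also assumes that $R$ exists. We have not determined the value of $A$. Equation (14) concerns smoothed correlations, so it does not exclude terms which oscillate on the scale of the level spacing. Finally, periodicity is used in an essential way, and hard walls may add surface terms to the variance.

## References

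[1] B. L. Al'tshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[2] B. L. Al'tshuler, I. Kh. Zharekeshev, S. A. Kotochigova and B. I. Shklovskii, Sov. Phys. JETP **67**, 625 (1988).

[3] A. G. Aronov and A. D. Mirlin, Phys. Rev. B **51**, 6131 (1995).

[4] V. E. Kravtsov, I. V. Lerner, B. L. Al'tshuler and A. G. Aronov, Phys. Rev. Lett. **72**, 888 (1994).

[5] D. Braun and G. Montambaux, Phys. Rev. B **52**, 13903 (1995); cond-mat/9506063.

[6] J. T. Chalker, V. E. Kravtsov and I. V. Lerner, JETP Lett. **64**, 386 (1996).

[7] E. Bogomolny and O. Giraud, Phys. Rev. Lett. **106**, 044101 (2011).

[8] S. Jiricek, M. Hopjan, V. Kravtsov, B. Altshuler and L. Vidmar, arXiv:2506.11675.

[9] V. E. Kravtsov, cond-mat/9603166, Secs. III and VI.

[10] A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[11] L. Erdős and A. Knowles, arXiv:1309.5106 and arXiv:1309.5107.

[12] G. M. Graf and A. Vaghi, Lett. Math. Phys. **79**, 17 (2007); math-ph/0604033.

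[13] P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136**, 2887 (2008), Theorem 1.

[14] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I (Springer, 1972), Chap. 1.

[15] F. Wegner, Z. Phys. B **25**, 327 (1976).

[16] B. Huckestein and R. Klesse, cond-mat/9705056.

[17] T. Ohtsuki and T. Kawarabayashi, J. Phys. Soc. Jpn. **66**, 314 (1997).

[18] M. Moshe, H. Neuberger and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994).

[19] E. B. Bogomolny, U. Gerland and C. Schmit, Phys. Rev. E **59**, R1315 (1999).

[20] V. E. Kravtsov and V. I. Yudson, Phys. Rev. Lett. **82**, 157 (1999).
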